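\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\tr}{^{\top}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
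\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}

\title{A Product-Rule Approach to Linear-Quadratic\\ McKean-Vlasov Stochastic Control Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of Basei and Pham on linear-quadratic mean-field control with random affine terms. Their two Riccati equations are treated as a single equation for a pair of matrices acting on $L^2$. One application of It\^o's product rule then gives both the optimal control and the global solvability of this equation. A second application solves the mean-field backward equation by duality. No result from linear-quadratic theory or from the theory of backward stochastic differential equations is used. The infinite-horizon version follows from the same identity.
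\end{abstract}

\section{Introduction}

In a McKean-Vlasov control problem, the dynamics and the cost depend on the laws of the state and of the control. Linear-quadratic McKean-Vlasov (LQMKV) problems are the main explicitly solvable examples. Basei and Pham \cite[Thm.~4.4]{BP} solve them over open-loop controls, allowing controlled volatility, cross terms and random affine coefficients. They show that a system of two Riccati equations, a mean-field backward stochastic differential equation (BSDE) and a scalar equation has a unique solution, and that this solution gives the optimal control and the value. Our purpose is a simpler proof of this theorem, including its existence assertions.

Each coefficient of the problem is a pair of matrices, one acting on the centred part of a random vector and the other on its mean. Pairs can be multiplied, transposed and inverted like matrices, so the state never has to be split. It\^o's product rule writes the cost as a constant plus a square on any interval where the Riccati equation has a solution. This identity proves optimality. It also bounds the Riccati solution between zero and the cost of the zero control, so that the solution is global. Finally, the BSDE is the transpose of a linear forward equation, and the Riesz theorem solves it.

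For the general theory we refer to \cite{CD}. Yong \cite{Yong} obtained the two Riccati equations by decoupling a forward-backward system. Sun \cite{Sun} treated uniformly convex costs and random affine terms, by reduction to a classical stochastic problem and a deterministic one. The proof in \cite{BP} uses a weak martingale optimality principle. It imports the solvability of the stochastic Riccati equation from \cite[Ch.~6]{YZ}, where it is obtained by monotone iteration, and that of the BSDE from \cite{LSX}. The computation closest to ours is in Mei, Wei and Yong \cite[Sect.~3]{MWY}. In a more general model, they split the state and the control into orthogonal components and complete a square in each; solvability of the Riccati equations is the subject of a separate analysis. Hounkpe, Firoozi and Gao \cite{HFG} recently decomposed a conditional problem with additive noise into two auxiliary control problems.

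The devices used here also have a history. Mean-field coefficients are viewed as operators in \cite{ELN,WYY}. Continuing a Riccati solution by means of its interpretation as a cost goes back to Kalman \cite{Kalman}; see \cite{CFGT,DFP} for stochastic and mean-field instances. Solving a linear BSDE by duality is the transposition method of L\"u and Zhang \cite{LZ}, with roots in Bismut \cite{Bismut}.

The contribution of this paper is to combine these devices so that most steps of the earlier proofs become unnecessary. First, the Riccati equations need no existence theory of their own: both are solved at once by the identity that proves optimality. In particular, the matrix inequality used in \cite{BP} to pass from the first equation to the second disappears. Second, the BSDE needs neither a fixed point argument nor a backward estimate. Third, there is no verification theorem, optimality system or auxiliary problem, and the square is completed without the factorization $\Theta S\Theta\tr=\hat S$ of \cite{BP}. We use only It\^o calculus, martingale representation, the Riesz theorem, and the standard existence theorems for ordinary and forward stochastic differential equations (ODEs and SDEs).

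Section \ref{sec:pb} formulates the problem, and Section \ref{sec:tools} contains the assumptions and the rules of calculus. The theorem is proved in Section \ref{sec:sol}. Section \ref{sec:rem} collects remarks, including two slips in the formulas of \cite{BP}. Section \ref{sec:inf} treats the infinite horizon and Section \ref{sec:concl} is a brief conclusion.

\section{Formulation of the Finite-Horizon Problem}\label{sec:pb}

Fix $T>0$ and $\rho\ge0$. Let $\F=(\Fc_t)$ be the augmented filtration generated by a real Brownian motion $W$ and an independent $\sigma$-algebra $\mathcal G$. For square-integrable random vectors we write
\[
\bar x=\E[x],\qquad \ip{x}{y}=\E[x\tr y],\qquad \|x\|^2=\ip{x}{x}.
\]
Let $L^2_\F$ be the Hilbert space of progressively measurable processes $u$ with $\int_0^T\|u_t\|^2dt<\infty$. Processes equal $dt\otimes d\mathbb P$-a.e.\ are identified, so measurable adapted processes give the same space. Time indices are often omitted.

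The admissible controls are the $\R^m$-valued $\alpha\in L^2_\F$. The state $X=X^\alpha$ takes values in $\R^d$, starts from $X_0\in L^2(\mathcal G)$, and solves
\begin{equation}\label{state}
dX=b\,dt+\sigma\,dW,\qquad
\begin{aligned}
b&=\beta+BX+\tilde B\bar X+C\alpha+\tilde C\bar\alpha,\\
\sigma&=\gamma+DX+\tilde D\bar X+F\alpha+\tilde F\bar\alpha.
\end{aligned}
\end{equation}
Put $\hat B=B+\tilde B$, and likewise for all coefficients that have a tilde version. The problem is to find
\begin{equation}\label{cost}
V_0=\inf_\alpha J(\alpha),\qquad J(\alpha)=\E\Big[\int_0^Te^{-\rho t}f_t\,dt+e^{-\rho T}g\Big],
\end{equation}
where
\begin{align*}
f={}&(X-\bar X)\tr Q(X-\bar X)+\bar X\tr\hat Q\bar X+2\alpha\tr I(X-\bar X)+2\bar\alpha\tr\hat I\bar X\\
&+(\alpha-\bar\alpha)\tr N(\alpha-\bar\alpha)+\bar\alpha\tr\hat N\bar\alpha+2M\tr X+2H\tr\alpha,\\
g={}&(X_T-\bar X_T)\tr P(X_T-\bar X_T)+\bar X_T\tr\hat P\bar X_T+2L\tr X_T.
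\end{align*}
We denote by $J_s(x,\alpha)$ the cost over $[s,T]$, discounted to time $s$, when the state starts from $X_s=x\in L^2(\Fc_s)$. Thus $J(\alpha)=J_0(X_0,\alpha)$.

\section{Assumptions and Product Rule}\label{sec:tools}

The assumptions are those of \cite{BP}. In matrix expressions, a scalar stands for that multiple of the identity.
\begin{itemize}
\item[\textbf{(H1)}] $\beta,\gamma\in L^2_\F$. The matrices $B,C,D,F$ and their tilde versions are deterministic, bounded and measurable in time.
\item[\textbf{(H2)}] $M,H\in L^2_\F$ and $L\in L^2(\Fc_T)$. The matrices $Q,N,I$ and their tilde versions are deterministic, bounded and measurable in time, and $P,\tilde P$ are constant. All except $I,\tilde I$ are symmetric. For some $\delta>0$ and all $t$,
\[
N\ge\delta,\quad P\ge0,\quad Q\ge I\tr N^{-1}I,\qquad\quad
\hat N\ge\delta,\quad \hat P\ge0,\quad \hat Q\ge\hat I\tr\hat N^{-1}\hat I.
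\]
\end{itemize}

A \emph{pair} $\bA=[A,\hat A]$ of deterministic matrices of equal size acts on random vectors by
\[
\bA x=A(x-\bar x)+\hat A\bar x.
\]
A single matrix $A$ acts as $[A,A]$. Constants are orthogonal in $L^2$ to centred vectors, so pairs are block-diagonal operators. Their products, inverses and adjoints $\bA\tr$ are therefore computed componentwise. Inequalities between symmetric pairs are also understood componentwise, and they imply the corresponding inequalities between quadratic forms.

With $\bB=[B,\hat B]$, $\bC=[C,\hat C]$, and so on, the data of the problem become
\begin{equation}\label{data}
\begin{gathered}
b=\beta+\bB X+\bC\alpha,\qquad \sigma=\gamma+\bD X+\bF\alpha,\\
\E f=\ip{X}{\bQ X+2M}+\ip{\alpha}{\bN\alpha+2\bI X+2H},\qquad
\E g=\ip{X_T}{\bP X_T+2L}.
\end{gathered}
\end{equation}
If $M,H,L$ vanish, then (H2) gives $\E g\ge0$ and $\E f\ge\delta\|\alpha+\bN^{-1}\bI X\|^2\ge0$.

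By an \emph{It\^o process} on $[s,T]$ we mean a process with $dx=u\,dt+v\,dW$, where $x_s\in L^2(\Fc_s)$ and the drift $u$ and volatility $v$ belong to $L^2_\F$. Doob's inequality gives $\E[\sup_t|x_t|^2]<\infty$. We recall the martingale representation theorem \cite[Ch.~III, \S4]{JS}: every square-integrable $\F$-martingale is an It\^o process with zero drift.

\begin{Lemma}\label{lem:calc}
\begin{itemize}
\item[(a)] \emph{(Product rule.)} If $x,x'$ are It\^o processes with drifts $u,u'$ and volatilities $v,v'$, then $\ip{x}{x'}$ is absolutely continuous and
\[
\tfrac{d}{dt}\ip{x}{x'}=\ip{u}{x'}+\ip{x}{u'}+\ip{v}{v'}.
\]
\item[(b)] If moreover $\bK=[K,\Lambda]$ is Lipschitz in time, then $\bK x$ is an It\^o process with drift $\dot\bK x+\bK u$ and volatility $Kv$.
\item[(c)] Let $\bA,\bA'$ be bounded measurable pairs, $u,v\in L^2_\F$ and $x_s\in L^2(\Fc_s)$. Exactly one It\^o process starting from $x_s$ solves
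\begin{equation}\label{lin}
dx=(\bA x+u)\,dt+(\bA'x+v)\,dW.
\end{equation}
It satisfies $\sup_t\|x_t\|^2\le c\big(\|x_s\|^2+\int_s^T(\|u\|^2+\|v\|^2)\,dt\big)$, where $c$ depends only on $T$ and the bounds on $\bA,\bA'$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Take expectations in It\^o's formula for $x\tr x'$. The stochastic integrals are martingales by the Burkholder-Davis-Gundy inequality.

(b) Write $\bK x=Kx+(\Lambda-K)\bar x$ and use $d\bar x=\bar u\,dt$.

(c) The mean of any solution solves the ODE $\dot\mu=\hat A\mu+\bar u$, $\mu_s=\bar x_s$. Replacing $\bar x$ by $\mu$ turns \eqref{lin} into an ordinary linear SDE. Its unique solution does have mean $\mu$, since $y=\bar x-\mu$ solves $\dot y=Ay$, $y_s=0$. The bound follows from (a) with $x'=x$ and Gronwall's lemma.
\end{proof}

\section{Solution of the LQMKV Problem}\label{sec:sol}

\paragraph{Step 1. The system.}
The unknowns are a symmetric pair $\bK=[K,\Lambda]$ and a real function $R$, both deterministic and absolutely continuous, and an It\^o process $dY=\dot Y\,dt+Z\,dW$. Set
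\begin{equation}\label{SU}
\bS=\bN+\bF\tr K\bF,\qquad
\bU=\bI+\bF\tr K\bD+\bC\tr\bK,\qquad
\zeta=H+\bC\tr Y+\bF\tr(K\gamma+Z).
\end{equation}
The terms coming from the noise contain the matrix $K$ instead of the pair $\bK$, as in Lemma \ref{lem:calc}(b). The system of \cite{BP} reads
\begin{align}
\dot\bK-\rho\bK+\bK\bB+\bB\tr\bK+\bD\tr K\bD+\bQ&=\bU\tr\bS^{-1}\bU, & \bK_T&=\bP,\label{eqK}\\
\dot Y-\rho Y+\bB\tr Y+\bD\tr(K\gamma+Z)+\bK\beta+M&=\bU\tr\bS^{-1}\zeta, & Y_T&=L,\label{eqY}\\
\dot R-\rho R+2\ip{\beta}{Y}+\ip{\gamma}{K\gamma+2Z}&=\ip{\zeta}{\bS^{-1}\zeta}, & R_T&=0.\label{eqR}
\end{align}
The two components of \eqref{eqK} are the Riccati equations for $K$ and $\Lambda$, and \eqref{eqY} is the mean-field BSDE.

\paragraph{Step 2. The cost is a constant plus a square.}
For $x\in L^2(\Fc_t)$, put
\[
w_t(x)=\ip{x}{\bK_tx+2Y_t}+R_t.
\]

\begin{Proposition}\label{prop}
Suppose that \eqref{eqK}--\eqref{eqR} hold on $[s,T]$, with $\bS$ bounded below by a positive constant, and let $x\in L^2(\Fc_s)$. Then $\min_\alpha J_s(x,\alpha)=w_s(x)$, and the only minimizer is the feedback control $\alpha=-\bS^{-1}(\bU X+\zeta)$.
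\end{Proposition}

\begin{proof}
The pairs $\bK,\bU,\bS^{-1}$ are bounded, so $\bK$ is Lipschitz by \eqref{eqK}. For any control, Lemma \ref{lem:calc}(a)--(b) applied to $X$ and $\bK X+2Y$ gives
\[
\tfrac{d}{dt}w_t(X_t)=\ip{X}{\dot\bK X+2\dot Y}+2\ip{b}{\bK X+Y}+\ip{\sigma}{K\sigma+2Z}+\dot R.
\]
Insert \eqref{data}, collect the terms containing $\alpha$, and sort the others by their degree in $X$:
\begin{align*}
\big(\tfrac{d}{dt}-\rho\big)w_t(X_t)+\E f
={}&\ip{\alpha}{\bS\alpha}+2\ip{\alpha}{\bU X+\zeta}\\
&+\ip{X}{(\dot\bK-\rho\bK+\bK\bB+\bB\tr\bK+\bD\tr K\bD+\bQ)X}\\
&+2\ip{X}{\dot Y-\rho Y+\bB\tr Y+\bD\tr(K\gamma+Z)+\bK\beta+M}\\
&+\dot R-\rho R+2\ip{\beta}{Y}+\ip{\gamma}{K\gamma+2Z}.
\end{align*}
By \eqref{eqK}--\eqref{eqR}, the last three lines add up to $\ip{\bU X+\zeta}{\bS^{-1}(\bU X+\zeta)}$. Hence
\begin{equation}\label{square}
\big(\tfrac{d}{dt}-\rho\big)w_t(X_t)+\E f=\ip{\eta}{\bS\eta},\qquad
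\eta:=\alpha+\bS^{-1}(\bU X+\zeta).
\end{equation}
Since $w_T(X_T)=\E g$, integration yields
\[
J_s(x,\alpha)=w_s(x)+\int_s^Te^{-\rho(t-s)}\ip{\eta_t}{\bS_t\eta_t}\,dt.
\]
The integral is nonnegative and vanishes only if $\eta=0$. Exactly one admissible control has $\eta=0$, because substituting $\alpha=-\bS^{-1}(\bU X+\zeta)$ in \eqref{state} gives an equation of the form \eqref{lin}.
\end{proof}

\paragraph{Step 3. The system has a unique solution.}

\begin{itemize}
\item[(i)] \emph{The Riccati equation.} Choose $\varepsilon>0$ so small that $\bS_t\ge\delta/2$ for all $t$ whenever $\bK$ lies in the open set $\Oc$ of symmetric pairs with $K>-\varepsilon$. On $\Oc$, equation \eqref{eqK} is a finite-dimensional ODE. Its field is measurable in $t$, and locally bounded and locally Lipschitz in $\bK$, uniformly in $t$. It therefore has a unique maximal solution in $\Oc$, running backward from $\bP$. This solution exists on all of $[0,T]$ if it stays in a compact subset of $\Oc$.

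Let $s>0$ be in its interval of existence. Equation \eqref{eqK} does not involve $\beta,\gamma,M,H,L$. We may thus apply Proposition \ref{prop} on $[s,T]$ with these data set to zero and with $(Y,Z,R)=0$. The cost is then nonnegative, so
\begin{equation}\label{bound}
0\le\ip{x}{\bK_sx}=\min_\alpha J_s(x,\alpha)\le J_s(x,0)\le c\|x\|^2,\qquad x\in L^2(\Fc_s),
\end{equation}
with $c$ independent of $s$ by Lemma \ref{lem:calc}(c). For $z\in\R^d$, the choices $x=W_sz$ and $x=z$ give $0\le K_s\le c$ and $0\le\Lambda_s\le c$. These inequalities define a compact subset of $\Oc$. Hence $\bK$ exists on $[0,T]$, with $\bK\ge0$ and $\bS\ge\delta$. Any other solution agrees with $\bK$ as long as it stays in $\Oc$, so by continuity it never leaves $\Oc$ and equals $\bK$.

\item[(ii)] \emph{The backward equation.} Substituting $\zeta$ from \eqref{SU}, we write \eqref{eqY} as
\begin{equation}\label{bsde}
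dY=(\vartheta+\bG\tr Y+\bJ\tr Z)\,dt+Z\,dW,\qquad Y_T=L,
\end{equation}
where $\bG=\rho-\bB+\bC\bS^{-1}\bU$ and $\bJ=-\bD+\bF\bS^{-1}\bU$ are bounded pairs, and
\[
\vartheta=\bU\tr\bS^{-1}(H+\bF\tr K\gamma)-\bD\tr K\gamma-\bK\beta-M\in L^2_\F.
\]
For $(u,v)$ in $\Hc=L^2_\F\times L^2_\F$, let $x$ be the It\^o process with drift $u$, volatility $v$ and $x_0=0$. Lemma \ref{lem:calc}(c), with $\bA=-\bG$ and $\bA'=-\bJ$, says that the linear map
\[
(u,v)\longmapsto(u+\bG x,\;v+\bJ x)
\]
is a bijection of $\Hc$, and that $\sup_t\|x_t\|$ is at most a constant times the norm of the image. By the Riesz theorem, exactly one $(Y,Z)\in\Hc$ satisfies
\[
\int_0^T\big(\ip{Y}{u+\bG x}+\ip{Z}{v+\bJ x}\big)dt=\ip{L}{x_T}-\int_0^T\ip{\vartheta}{x}\,dt
\]
for all $(u,v)\in\Hc$. With $\varphi=\vartheta+\bG\tr Y+\bJ\tr Z$, this condition reads
\begin{equation}\label{dual}
\int_0^T\big(\ip{Y}{u}+\ip{Z}{v}\big)dt=\ip{L}{x_T}-\int_0^T\ip{\varphi}{x}\,dt.
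\end{equation}
Every solution of \eqref{bsde} satisfies \eqref{dual} by the product rule, which proves uniqueness.

For existence, take the $(Y,Z)$ just found and put $Y'_t=\E[L-\int_t^T\varphi_r\,dr\,|\,\Fc_t]$. By martingale representation, $Y'$ is an It\^o process with drift $\varphi$, some volatility $Z'$, and $Y'_T=L$. The product rule gives \eqref{dual} with $(Y',Z')$ on the left and the same right-hand side. As $(u,v)$ is arbitrary, $(Y',Z')=(Y,Z)$ in $\Hc$. So $(Y',Z')$ solves \eqref{bsde}.

\item[(iii)] \emph{The scalar equation.} The function $h$ below is integrable, and the unique solution of \eqref{eqR} is
\begin{equation}\label{h}
R_t=\int_t^Te^{-\rho(r-t)}h_r\,dr,\qquad
h=2\ip{\beta}{Y}+\ip{\gamma}{K\gamma+2Z}-\ip{\zeta}{\bS^{-1}\zeta}.
\end{equation}
\end{itemize}

Proposition \ref{prop} now applies with $s=0$, and the proof is complete. To state the result in the notation of \cite{BP}, note that $\bS=[S,\hat S]$, $\bU=[U,V]$ and $\zeta=(\xi-\bar\xi)+O$, where
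\begin{equation}\label{components}
\begin{aligned}
S&=N+F\tr KF, &\qquad \hat S&=\hat N+\hat F\tr K\hat F,\\
U&=I+F\tr KD+C\tr K, & V&=\hat I+\hat F\tr K\hat D+\hat C\tr\Lambda,\\
\xi&=H+C\tr Y+F\tr(K\gamma+Z), & O&=\bar H+\hat C\tr\bar Y+\hat F\tr(K\bar\gamma+\bar Z).
\end{aligned}
\end{equation}

\begin{Theorem}[{Basei and Pham \cite[Thm.~4.4]{BP}}]\label{thm}
Assume \textup{(H1)--(H2)}. The system \eqref{eqK}--\eqref{eqR} has a unique solution $(K,\Lambda,Y,Z,R)$. The functions $K,\Lambda,R$ are bounded, $K,\Lambda\ge0$, $\E[\sup_t|Y_t|^2]<\infty$ and $Z\in L^2_\F$. Problem \eqref{cost} has exactly one optimal control, namely
\begin{equation}\label{opt}
\alpha^*_t=-S_t^{-1}U_t(X^*_t-\E[X^*_t])-\hat S_t^{-1}(V_t\E[X^*_t]+O_t)-S_t^{-1}(\xi_t-\E[\xi_t]),
\end{equation}
where $X^*=X^{\alpha^*}$ and the coefficients are those of \eqref{components}. The value is
\begin{equation}\label{value}
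J(\alpha^*)=\E\big[(X_0-\bar X_0)\tr K_0(X_0-\bar X_0)\big]+\bar X_0\tr\Lambda_0\bar X_0+2\E[Y_0\tr X_0]+R_0.
\end{equation}
\end{Theorem}

\section{Remarks and Extensions}\label{sec:rem}

\begin{remark}
Theorem \ref{thm} corrects two slips in the arXiv version of \cite{BP}. In both examples below, $d=m=1$ and all data not mentioned are zero.

\textbf{a.} The differential equation for $R$ given there agrees with \eqref{eqR}. However, the integrand in the explicit formula for $R$ has the sign opposite to \eqref{h}, and lacks the factor $2$ in front of $\ip{\beta}{Y}$. For $\gamma=N=P=1$ we have $J(\alpha)=T+\int_0^T\|\alpha\|^2dt$. The value is $T$, as \eqref{h} predicts, whereas the printed formula gives $-T$.

\textbf{b.} By \eqref{components}, the matrices $S,\hat S,U,V$ are bounded and $\xi,O$ are square-integrable. The function $O$ is listed as bounded in \cite{BP}, but this can fail: $N=1$ and $H_t=t^{-1/4}$ give $O=H$.
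\end{remark}

\begin{remark}
The inequalities in (H2) are used only in Step 3(i). The formulas \eqref{opt}--\eqref{value} therefore hold for indefinite weights whenever \eqref{eqK} has a solution with $\bS$ bounded below by a positive constant; compare \cite[Rem.~5.1]{BP}.
\end{remark}

\begin{remark}
Suppose that the noise is $\sum_i(\gamma^i+\bD^iX+\bF^i\alpha)\,dW^i$, with finitely many independent Brownian motions. The last term of the product rule becomes $\sum_i\ip{v^i}{v'^{\,i}}$. The proof is unchanged once $Z$ is replaced by $(Z^i)$ and each term containing $\gamma,\bD,\bF$ or $Z$ in \eqref{SU}--\eqref{eqR} is summed over $i$.
\end{remark}

\section{The Infinite-Horizon Problem}\label{sec:inf}

The identity \eqref{square} also gives the infinite-horizon result \cite[Thm.~6.6]{BP}. Let $\rho>0$, and let $L^2_\rho$ be the space of progressively measurable $u$ with $\int_0^\infty e^{-\rho t}\|u_t\|^2dt<\infty$. We minimize $J(\alpha)=\E\int_0^\infty e^{-\rho t}f_t\,dt$ over $\alpha\in L^2_\rho$, and drop the terminal conditions from \eqref{eqK}--\eqref{eqR}.

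For constant pairs, say that $(\bA,\bA')$ is \emph{stable} if $\rho>2\max\{|A|+|A'|^2,\,|\hat A|\}$, where $|\cdot|$ is the operator norm. The assumptions of \cite{BP} are as follows; the last two refer to a constant solution $\bK\ge0$ of \eqref{eqK}.
\begin{itemize}
\item[] \textbf{(H1$'$)--(H2$'$)} Conditions (H1)--(H2) hold with constant matrices, no terminal cost, and $\beta,\gamma,M,H\in L^2_\rho$.
\item[] \textbf{(H3$'$)} $(\bB,\bD)$ is stable.
\item[] \textbf{(H4$'$)} Equation \eqref{eqY} has a solution with $Y,Z\in L^2_\rho$.
\item[] \textbf{(H5$'$)} $(\bB-\bC\bS^{-1}\bU,\ \bD-\bF\bS^{-1}\bU)$ is stable.
\end{itemize}

\begin{Lemma}\label{lem:stable}
If $(\bA,\bA')$ is stable, there is a constant $c$ such that every solution of \eqref{lin} on $[s,\infty)$ satisfies
\[
\int_s^\infty e^{-\rho t}\|x\|^2dt\le c\Big(e^{-\rho s}\|x_s\|^2+\int_s^\infty e^{-\rho t}(\|u\|^2+\|v\|^2)\,dt\Big).
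\]
\end{Lemma}

\begin{proof}
Let $\bE=[1,\lambda]$ with $\lambda>0$. The product rule gives
\[
\big(\tfrac{d}{dt}-\rho\big)\ip{x}{\bE x}
=\ip{x}{(\bE\bA+\bA\tr\bE+(\bA')\tr\bA'-\rho\bE)x}+2\ip{x}{\bE u+(\bA')\tr v}+\|v\|^2.
\]
The components of the pair in the first term are at most $2|A|+|A'|^2-\rho$ and $\lambda(2|\hat A|-\rho)+|\hat A'|^2$. Both are negative for large $\lambda$. The right-hand side is then at most $-\kappa\|x\|^2+c(\|u\|^2+\|v\|^2)$ for some $\kappa>0$. Multiply by $e^{-\rho t}$ and integrate.
\end{proof}

\begin{Theorem}
Under \textup{(H1$'$)--(H3$'$)}, equation \eqref{eqK} has a constant solution $\bK\ge0$. For any such solution satisfying \textup{(H4$'$)--(H5$'$)}, the control \eqref{opt} is the unique optimal control. The value is \eqref{value}, with $T=\infty$ in \eqref{h}.
\end{Theorem}

\begin{proof}
Let $\bK^{(T)}$ be the solution from Step 3(i) with horizon $T>1$ and $\bP=0$. Consider \eqref{bound} at $s=1$. The minimum there is nondecreasing in $T$, since the expected running cost is nonnegative. It is bounded in $T$ by (H3$'$) and Lemma \ref{lem:stable}. Taking $x=W_1z$ and $x=z$ shows that $\bK^{(T)}_1$ increases to a finite limit $\bK\ge0$. The map $T\mapsto\bK^{(T)}_1$ solves the time reversal of the autonomous ODE \eqref{eqK}, so its limit is an equilibrium.

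For every admissible control, Lemma \ref{lem:stable} gives $X\in L^2_\rho$, so $J(\alpha)$ is finite. By (H4$'$), $e^{-\rho t}(\|X_t\|^2+\|Y_t\|^2)$ is integrable, and hence tends to zero along some sequence $t_n\to\infty$. Also $e^{-\rho t}h_t$ is integrable, so $e^{-\rho t}R_t\to0$. Integrating \eqref{square} against $e^{-\rho t}$ over $[0,t_n]$ and passing to the limit, we obtain
\[
J(\alpha)=w_0(X_0)+\int_0^\infty e^{-\rho t}\ip{\eta_t}{\bS\eta_t}\,dt.
\]
The only control with $\eta=0$ is \eqref{opt}, and it is admissible by (H5$'$) and Lemma \ref{lem:stable}.
\end{proof}

\section{Conclusion}\label{sec:concl}

Once the coefficients are read as pairs acting on $L^2$, the theorem of Basei and Pham rests on the two identities \eqref{square} and \eqref{dual}, both instances of It\^o's product rule. The first gives the optimal control, its uniqueness, the value and the global solution of both Riccati equations. The second solves the mean-field BSDE. As in that theorem, the matrices are deterministic; random matrices lead to backward stochastic Riccati equations, which Step 3(i) does not cover.

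\end{document}
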